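\documentclass[onecolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable symmetry breaking of binary fields pinned to two nonlinear delta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two wave fields whose self-focusing cubic nonlinearity, with relative cross-phase-modulation strength $G$, is concentrated at two $\delta$-functions. For a single field, all asymmetric modes of this structure are known to be unstable. Asymmetric modes of the binary system were computed by Acus, Malomed and Shnir for $G=2$, and their stability was left open. Here all such modes are reduced, for any $G>0$, to roots of one sextic equation. We then prove that each of the three families, symmetric-symmetric (Sm-Sm), antisymmetric-antisymmetric (AS-AS) and symmetric-antisymmetric (S-AS), contains stable modes with broken symmetry. The stability domain of the unbroken Sm-Sm modes is found in closed form. Orbitally stable broken Sm-Sm modes exist for every $G\ge5$, and for $G\ge9$ the ground state itself can be asymmetric. For tightly bound modes with the components in opposite wells, the stability diagram is obtained for all parameters outside five lines. It contains spectrally stable AS-AS modes for $1<G<\sqrt2$, and spectrally stable S-AS modes for $0<G<2^{1/4}$. Stable modes of all three types survive in wells of small finite width.
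\end{abstract}

\maketitle

\section{Introduction and the model}

A self-focusing wave held by two identical traps may settle mostly in one of them. This spontaneous symmetry breaking (SSB) does not require a linear potential, as the traps may be created by two peaks of the nonlinearity coefficient. In the simplest model the peaks are $\delta$-functions. A single nonlinear $\delta$-function \cite{Azbel} supports solitons with norm $1$, which are unstable against collapse or decay \cite{Dror}.

The model with two $\delta$-functions was solved by Mayteevarunyoo, Malomed and Dong \cite{Dong}. Its SSB bifurcation is subcritical, the asymmetric modes have norms above the collapse threshold, and the computed eigenvalues show that all asymmetric and antisymmetric modes are unstable. All asymmetric modes were also found to be unstable in two linearly coupled copies of the model \cite{Zegadlo}. In these two works, stable SSB appeared only when the spots had a finite width.

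Binary fields coupled by cross-phase modulation (XPM) do feature stable SSB in a \emph{linear} double well \cite{Wang}. XPM can also pass stability from a component held by a lattice to its partner \cite{XPM}. The binary system in the \emph{nonlinear} double well was introduced by Acus, Malomed and Shnir \cite{AMS}:
\begin{equation}
\begin{aligned}
i\phi_t&=-\tfrac12\phi_{xx}+g(x)\left(|\phi|^2+G|\psi|^2\right)\phi,\\
i\psi_t&=-\tfrac12\psi_{xx}+g(x)\left(|\psi|^2+G|\phi|^2\right)\psi,
\end{aligned}
\label{model}
\end{equation}
where $G>0$ and
\begin{equation}
g(x)=-\frac{e^{-(x+1)^2/a^2}+e^{-(x-1)^2/a^2}}{a\sqrt\pi}
\ \longrightarrow\ -\delta(x+1)-\delta(x-1)\quad(a\to0).
\label{g}
\end{equation}
The conserved quantities are the norms $M=\int|\phi|^2dx$ and $N=\int|\psi|^2dx$, and the energy
\begin{equation}
H=\tfrac12\int\left[|\phi_x|^2+|\psi_x|^2+g\left(|\phi|^4+|\psi|^4+2G|\phi\psi|^2\right)\right]dx .
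\end{equation}
A \emph{mode} is a localized solution $\phi=e^{-i\lambda t}u(x)$, $\psi=e^{-i\mu t}v(x)$ with real, nonzero $u$ and $v$. We write
\[
\lambda=-k^2/2,\qquad \mu=-q^2/2,\qquad k,q>0 .
\]
A mode is of the Sm-Sm, S-AS or AS-AS type if $\nu=0$, $1$ or $2$ of its components have a node. It is \emph{unbroken} if $u^2$ and $v^2$ are even, and \emph{broken} otherwise.

For $a\to0$, Ref.~\cite{AMS} gave the unbroken modes explicitly. It obtained the broken ones by solving four cubic equations numerically at $G=2$, and thus discovered the breaking of antisymmetry. The stability of the two-well modes was posed there as an open problem. Comparison of energies suggested that the broken Sm-Sm modes may be unstable, and that the AS-AS and S-AS modes may be more prone to instability than the Sm-Sm ones.

In this work we solve the stationary problem for all $G$ and show that each of the three families contains stable broken modes, with ideal $\delta$-functions and no linear potential. To our knowledge, no such mode was known. The reduction to amplitudes at the wells follows Refs.~\cite{Dong,AMS}. The counting of negative directions of the energy, and the radiative instability of negative-energy eigenvalues, are established tools \cite{GSS,PK,KKS,PY}. No simulations are used, and the decimal constants in the proofs are values of elementary functions.

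Section II deals with the $\delta$-functions. It gives the stationary solutions (Result 1), the stability of the Sm-Sm modes (Results 2--4), and that of the AS-AS and S-AS modes (Result 5). Wells of finite width are treated in Section III, and Section IV lists what remains open.

\section{The model with the delta-functions ($a\to0$)}

\subsection{Amplitude equations and their solution}

Subscripts $j=R,L$ mark values at $x=+1,-1$. A decaying function which obeys $u''=k^2u$ off the wells is fixed by $\mathbf u=(u_R,u_L)$. The jumps of $-u'/2$ at the wells are $T(k)\mathbf u$, where
\begin{equation}
T=\begin{pmatrix}\alpha&-\beta\\-\beta&\alpha\end{pmatrix},\qquad
T^{-1}=\frac1k\begin{pmatrix}1&e^{-2k}\\e^{-2k}&1\end{pmatrix},\qquad
\beta=\frac{k}{2\sinh2k},\quad \alpha=e^{2k}\beta .
\label{T}
\end{equation}
Note that $\beta$ decreases from $\beta(0)=1/4$. Any $\phi\in H^1$ is the sum of such a piecewise-exponential function $\phi^0$ and a function $\phi^\perp$ which vanishes at both wells. Integration by parts gives
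\begin{equation}
\tfrac12\int\left(|\phi_x|^2+k^2|\phi|^2\right)dx
=\boldsymbol\phi^\dagger T(k)\boldsymbol\phi
+\tfrac12\int\left(|\phi^\perp_x|^2+k^2|\phi^\perp|^2\right)dx .
\label{split}
\end{equation}

Let $V=\mathrm{diag}(u_j^2+Gv_j^2)$ and $W=\mathrm{diag}(v_j^2+Gu_j^2)$. The amplitude equations of Ref.~\cite{AMS} are then
\begin{equation}
[T(k)-V]\mathbf u=0,\qquad [T(q)-W]\mathbf v=0 .
\label{amp}
\end{equation}
If one amplitude of a component vanishes, so does the other, hence all four are nonzero. Subscripts $1$ and $2$ will denote functions evaluated at $k$ and $q$, respectively. We set
\[
u_{R,L}^2=\rho_1\pm d_1,\qquad v_{R,L}^2=\rho_2\pm d_2,\qquad P_1=u_Ru_L,\qquad P_2=v_Rv_L ,
\]
so that $P_i^2=\rho_i^2-d_i^2$. Dividing each of Eqs.~(\ref{amp}) by its amplitude, and taking sums and differences, we obtain
\begin{equation}
\begin{aligned}
\rho_1+G\rho_2&=\alpha_1-\beta_1\rho_1/P_1,&\qquad d_1+Gd_2&=\beta_1d_1/P_1,\\
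\rho_2+G\rho_1&=\alpha_2-\beta_2\rho_2/P_2,& d_2+Gd_1&=\beta_2d_2/P_2 .
\end{aligned}
\label{sumdiff}
\end{equation}
Thus $d_1$ and $d_2$ vanish together. In that case $P_i=\pm\rho_i$, and one recovers the unbroken modes of Ref.~\cite{AMS}.

For a broken mode, the useful unknown is the ratio of the imbalances, $w=d_2/d_1$. The equations in the right column give
\begin{equation}
P_1=\frac{\beta_1}{1+Gw},\qquad P_2=\frac{\beta_2w}{w+G},
\label{P}
\end{equation}
and those in the left column become linear:
\[
(2+Gw)\rho_1+G\rho_2=\alpha_1,\qquad G\rho_1+(2+G/w)\rho_2=\alpha_2 .
\]
With $\Lambda=Gw^2+2w+G$, two combinations of them read
\begin{equation}
\Lambda\left(\rho_1+\frac{\rho_2}{w}\right)=\alpha_1w+\alpha_2,\qquad
\Lambda\left(\rho_1-\frac{\rho_2}{w}\right)=\alpha_1(w+G)-\alpha_2(1+Gw).
\label{rho}
\end{equation}
For $\Lambda\ne0$ these are equivalent to the linear system. The remaining condition, $d_2^2=w^2d_1^2$, means that $\rho_1^2-\rho_2^2/w^2=P_1^2-P_2^2/w^2$. Multiplying the two equations (\ref{rho}), we arrive at the sextic
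\begin{multline}
(\alpha_1w+\alpha_2)\left[\alpha_1(w+G)-\alpha_2(1+Gw)\right](1+Gw)^2(w+G)^2\\
=\Lambda^2\left[\beta_1^2(w+G)^2-\beta_2^2(1+Gw)^2\right].
\label{sextic}
\end{multline}

Conversely, take a real root $w\ne0,-G,-1/G$ with $\Lambda\ne0$. Call it admissible if Eqs.~(\ref{P}) and (\ref{rho}) give $\rho_1>|P_1|$ and $\rho_2>0$. Then $d_1=\pm(\rho_1^2-P_1^2)^{1/2}$ and $d_2=wd_1$ define real amplitudes which solve Eqs.~(\ref{amp}).

The case $\Lambda=0$ requires $G<1$ and $w=-\alpha_2/\alpha_1$. Then both right-hand sides of Eqs.~(\ref{rho}) vanish, so $w$ is a multiple root of the sextic. Here $\rho_2=\alpha_1/G+\rho_1/w$, and the condition $d_2^2=w^2d_1^2$ is a quadratic equation for $\rho_1$, with leading coefficient $1-w^{-4}\neq0$.

For $G\ne1$, Eq.~(\ref{sextic}) is not an identity, since it fails at $w=-1/G$. For $G=1$ it reduces to
\[
(\alpha_1w+\alpha_2)(\alpha_1-\alpha_2)=(\beta_1^2-\beta_2^2)(w+1),
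\]
which is an identity only if $k=q$.

A component has a node exactly when $P_i<0$. By Eq.~(\ref{P}), both components have one exactly when $-G<w<-1/G$. Finally, $w=-1$ is a root whenever $k=q$ and $G\neq1$. It yields the explicit family
\begin{equation}
v(x)=u(-x),\qquad u_{R,L}^2=\frac\alpha2\pm\sqrt{\frac{\alpha^2}4-\frac{\beta^2}{(G-1)^2}},\qquad u_Ru_L=\frac{\beta}{1-G},
\label{mirror}
\end{equation}
which exists for $e^{2k}>2/|G-1|$. We have therefore proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Up to the reflection and the signs of the components, the broken modes are in one-to-one correspondence with the admissible roots of Eq.~(\ref{sextic}), supplemented by the case $\Lambda=0$ described above. There are at most six of them for given $(\lambda,\mu,G)$, unless $G=1$ and $\lambda=\mu$. Broken AS-AS modes exist if and only if $G>1$, and their components are always displaced towards opposite wells.}

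\medskip
For $G=2$, family (\ref{mirror}) begins at $|\mu|=(\ln2)^2/8\approx0.0601$. This agrees with the value reported in Ref.~\cite{AMS} for the antisymmetry-breaking bifurcation.

\subsection{The linearized equations}

Substituting $\phi=e^{-i\lambda t}(u+p_1e^{-i\Omega t}+m_1^*e^{i\Omega^*t})$, and a similar expression for $\psi$, we find for $p=(p_1,p_2)$ and $m=(m_1,m_2)$
\begin{equation}
(L_--\Omega)p=(L_-+\Omega)m=C(p+m),\qquad
C=-g\begin{pmatrix}u^2&Guv\\Guv&v^2\end{pmatrix}.
\label{lin}
\end{equation}
Here
\[
L_-=\mathrm{diag}\left(-\tfrac12\partial_x^2-\lambda+g(u^2+Gv^2),\ -\tfrac12\partial_x^2-\mu+g(v^2+Gu^2)\right).
\]
With $L_+=L_--2C$, the system reads $\Omega(p\mp m)=L_\pm(p\pm m)$. A mode is \emph{spectrally stable} if there are no localized solutions with $\mathrm{Im}\,\Omega\ne0$.

The kernel of $L_-$ is spanned by $(u,0)$ and $(0,v)$. Its orthogonal complement, $\mathcal X$, consists of the perturbations which preserve the norms. By Sturm's theorem, the number of negative eigenvalues of $L_-$ is $\mathrm{ind}\,L_-=\nu$.

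The energy of a perturbation is
\[
E=\tfrac12\langle p+m,L_+(p+m)\rangle+\tfrac12\langle p-m,L_-(p-m)\rangle .
\]
An eigenvector with $\Omega\ne0$ has $p+m\in\mathcal X$ and
\begin{equation}
E=\Omega\left(\|p\|^2-\|m\|^2\right).
\label{krein}
\end{equation}
Eigenvectors with $\Omega'\ne\Omega^*$ are $E$-orthogonal, so $E=0$ if $\Omega$ is not real. Two standard criteria \cite{PK,KKS} follow.

(i) \emph{Let $L_+$ be nondegenerate on $\mathcal X$. If eigenvectors with real $\Omega\neq0$ span a space of dimension $\mathrm{ind}(L_+|_{\mathcal X})+\nu$ on which $E<0$, the mode is spectrally stable.} Indeed, that dimension is the index of $E$ under the constraint $p+m\in\mathcal X$. Hence $E\ge0$ on the $E$-orthogonal complement of the space. An eigenvector with nonreal $\Omega$ would lie in this complement and have $E=0$, so it would belong to the kernel of $E$. Then $p+m=0$, and $\Omega(p-m)=0$ makes it trivial.

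(ii) \emph{If $\nu=0$ and $L_+$ has a negative direction in $\mathcal X$, the mode is exponentially unstable.} Indeed, the form $L_++\gamma^2L_-^{-1}$ on $\mathcal X$ is positive for large $\gamma$ but not for small $\gamma$, and its essential spectrum is positive. It therefore has a kernel at some $\gamma>0$, which gives $\Omega=i\gamma$.

\subsection{Modes of the symmetric-symmetric (Sm-Sm) type}

\subsubsection{The reduced energy and the unbroken modes}

For given $|\phi_R|$ and $|\phi_L|$, not both zero, define
\[
K_M=\max_{k>0}\left[\alpha\left(|\phi_R|^2+|\phi_L|^2\right)-2\beta|\phi_R\phi_L|-\tfrac12k^2M\right].
\]
By Eq.~(\ref{split}), the bracket is a concave function of $k^2/2$. Its derivative is the norm of the corresponding positive function $\phi^0$, minus $M$. That norm falls from $\infty$ to $0$, so it equals $M$ at the maximum. We introduce a function of the four densities at the wells,
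\[
\mathcal E=K_M(\phi)+K_N(\psi)-\tfrac12\sum_j\left(|\phi_j|^4+|\psi_j|^4+2G|\phi_j\psi_j|^2\right).
\]
For any fields with norms $M$ and $N$, Eq.~(\ref{split}) at the maximizing $k$ and $q$ yields
\begin{equation}
H=\mathcal E+\left[2\beta_1|\phi_R\phi_L|(1-\cos\theta)+\tfrac12\int\left(|\phi_x^\perp|^2+k^2|\phi^\perp|^2\right)dx\right]+\left[\text{same for }\psi\right],
\label{HE}
\end{equation}
where $\theta=\arg(\phi_R/\phi_L)$. The brackets are nonnegative, and they vanish for positive piecewise-exponential fields.

The Sm-Sm modes are thus the critical points of $\mathcal E$. If the Hessian of $\mathcal E$ has a negative direction, criterion (ii) shows that the mode is unstable. If the Hessian is positive definite, then $L_+>0$ on $\mathcal X$, and the mode is \emph{orbitally stable}: solutions which start close to it in $H^1$ stay close, up to the two phases. This follows from Eq.~(\ref{HE}), the conservation laws, and the continuity of $\mathcal E$ in $M$ and $N$. (Local existence and the conservation laws in $H^1$ are proved in Ref.~\cite{AT} for one field, by a Volterra-equation argument which applies equally to two.)

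We need the following functions, with $h=\tanh k$ and $n=k(1-h)$:
\begin{equation}
\begin{gathered}
\tau=\alpha-\beta=\tfrac12k(1+h)=(e^{2k}-1)\beta,\qquad
\tau'=\tfrac12(1+h)(1+n),\qquad \tau''=(1-h^2)(1-kh),\\
\sigma=\frac{k\tau'^2}{\tau'-k\tau''}=\frac{\tau(1+n)^2}{1+n(2kh-1)}>0,\qquad b=-\frac{\beta'}{\tau'} .
\end{gathered}
\label{functions}
\end{equation}
Since $(1+n)^2-1-n(2kh-1)=n(3+n-2kh)$, we have $\sigma>\tau$ for $k\le3/2$. The only maximum of $\tau'$ is at $kh=1$, where $k<1.2$ and $\tau'=(1+k)/2<1.1$. Beyond it, $\tau'$ decreases to $1$.

An unbroken Sm-Sm mode obeys
\begin{equation}
\rho_1+G\rho_2=\tau_1,\qquad \rho_2+G\rho_1=\tau_2,\qquad M=2\rho_1\tau_1'/k,\qquad N=2\rho_2\tau_2'/q .
\label{sym}
\end{equation}
We perturb its densities to $\rho_i+\xi_i\pm d_i$ at fixed norms. Let $y_i=d_i^2/2\rho_i$, and count $\xi_i$ as being of second order in $d_i$. Shifting $k$ by $\kappa$, half of the bracket in $K_M$ changes by
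\[
\tau\xi+\beta y+\frac{\beta y(y-2\xi)}{2\rho}+\kappa\tau'(\xi-by)-\frac{\rho\tau'^2\kappa^2}{2\sigma}+\dots
\]
Maximizing over $\kappa$ and adding the interaction terms, we obtain, up to terms of sixth order,
\begin{equation}
\tfrac12\,\Delta\mathcal E=\tfrac12\,\mathbf d^TJ[\beta]\,\mathbf d
+\sum_{i=1,2}\frac{\sigma_i(\xi_i-b_iy_i)^2+\beta_iy_i(y_i-2\xi_i)}{2\rho_i}
-\tfrac12\left(\xi_1^2+\xi_2^2+2G\xi_1\xi_2\right),
\label{expansion}
\end{equation}
where, for any function $f$,
\[
J[f]=\begin{pmatrix}f_1/\rho_1-1&-G\\-G&f_2/\rho_2-1\end{pmatrix}.
\]
The Hessian of $\mathcal E/2$ thus consists of the odd block $J[\beta]$ and the even block $J[\sigma]$.

\medskip\noindent\textbf{Result 2.} \emph{An unbroken Sm-Sm mode is orbitally stable if $J[\beta]$ and $J[\sigma]$ are positive definite, and exponentially unstable if either has a negative eigenvalue. For $G\le6$, the positivity of $J[\beta]$ implies that of $J[\sigma]$. The stability domain is then, up to its boundary,}
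\begin{equation}
\rho_1<\beta_1,\qquad(\beta_1-\rho_1)(\beta_2-\rho_2)>G^2\rho_1\rho_2 .
\label{domain}
\end{equation}

It remains to check the claim for $G\le6$. By Eq.~(\ref{sym}), $J[\tau]\ge0$, with null vector $(\rho_1,\rho_2)$. Hence $J[\sigma]>0$ whenever $k,q\le3/2$, that is, whenever $\tau_{1,2}\le\tau(3/2)\approx1.429$.

Suppose that $J[\beta]>0$. If $G<1$, then $\rho_i<\beta_i<1/4$ gives $\tau_i<1/2$. If $1\le G\le6$, testing $J[\beta]$ on $(\rho_1,\rho_2)$ shows that $\tau_i<\beta_i$ for at least one $i$, which means $\tau_i<\frac13\ln2$. The other $\tau$ is at most $G$ times larger, so it is below $2\ln2<1.39$. This proves the claim.

\subsubsection{The supercritical bifurcation}

\noindent\textbf{Result 3.} \emph{For every $G\ge5$ there is an open set of norms $(M,N)$ at which orbitally stable broken Sm-Sm modes exist. They emerge from the unbroken modes through a supercritical bifurcation.}

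\medskip
Consider a point at which $J[\beta]$ has a null vector $(1,w)$ with $w>0$, so that
\[
\beta_1/\rho_1=1+Gw,\qquad \beta_2/\rho_2=1+G/w .
\]
Assume also that $\sigma_i>\beta_i$, so that $J[\sigma]>0$. We minimize $\mathcal E/2$ over $\xi_{1,2}$ and over the odd direction transverse to $(1,w)$. By parity, the latter contributes only at sixth order. What remains is an even function, $\mathrm{const}+Ad_1^2+Bd_1^4+\dots$, with $A=0$ at this point.

To estimate $B$, we use $2\xi_1\xi_2\le w\xi_1^2+\xi_2^2/w$. The last two terms of Eq.~(\ref{expansion}) are then bounded below by
\[
\sum_i\frac{\sigma_i(\xi_i-b_iy_i)^2-\beta_i(\xi_i+y_i)^2+2\beta_iy_i^2}{2\rho_i}.
\]
Minimizing over each $\xi_i$ separately, with $d_2=wd_1$, gives
\begin{equation}
\frac{8\rho_1^3}{\beta_1}B\ \ge\ \Psi(k)+r\,\Psi(q),\qquad
\Psi=2-\frac{(1+b)^2}{1-\beta/\sigma},\qquad
r=\frac{\beta_2w^4\rho_1^3}{\beta_1\rho_2^3}.
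\label{B}
\end{equation}
Since $w\rho_1<\beta_1/G$ and $w=G\rho_2/(\beta_2-\rho_2)$,
\begin{equation}
r<\frac{\beta_2}{\beta_2-\rho_2}\left(\frac{\beta_1}{G\rho_2}\right)^2 .
\label{r}
\end{equation}

We now choose $e^{2q}=7/4$. Then $\tau_2=\frac34\beta_2$, and
\[
\beta_2=0.23741,\qquad \beta_2/\sigma_2=0.76181,\qquad b_2=0.11331,\qquad\text{hence}\quad \Psi(q)>-3.21 .
\]
Among the unbroken modes with this $q$ are those with
\[
\rho_1=s\beta_2/G,\qquad \rho_2=(\tfrac34-s)\beta_2,\qquad 0<s\le0.06 ,
\]
where $k$ is fixed by Eq.~(\ref{sym}). For $G\ge5$ they have $\tau_1>G\rho_2>0.819>\tau(0.94)$. Therefore $k>0.94$ and $\beta_1<0.147$.

The quantity $(\beta_1-\rho_1)(\beta_2-\rho_2)-G^2\rho_1\rho_2$ is positive as $s\to0$. At $s=0.06$ it is below $\beta_2(0.147\times0.31-0.06\times0.819)<0$. So it vanishes at some intermediate $s$, and there $w>0$ because $\rho_2<\beta_2$. At this point Eq.~(\ref{r}) gives $r<4(0.147/0.819)^2<0.129$.

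It remains to bound $\Psi(k)$ for $k\ge0.94$. First, $\beta''$ has the sign of $y(\cosh^2y+1)-2\sinh y\cosh y$, where $y=2k$. This exceeds $(y-2)\cosh^2y+y$, which is positive for $y\ge1.88$. Hence $|\beta'|\le|\beta'(0.94)|<0.152$. Also $\tau'>1$, because $\tau'(0.94)>1$. Thus $b<0.152$.

Second, Eq.~(\ref{functions}) gives
\[
\frac\beta\sigma\le\frac{\max(1,2k-1)}{(e^{2k}-1)(1+n)}<0.157 .
\]
Indeed, for $k\ge1$ the function $(2k-1)/(e^{2k}-1)$ decreases from $0.1565$. For $0.94\le k\le1$ we have $e^{2k}-1>5.55$ and $n>0.22$. It follows that $\sigma_1>\beta_1$ and $\Psi(k)>2-1.152^2/0.843>0.425$. Therefore
\[
\Psi(k)+r\Psi(q)>0.425-0.129\times3.21>0,\qquad\text{so that}\quad B>0 .
\]

Now increase $\rho_1$ and $\rho_2$ slightly, and take the norms from Eq.~(\ref{sym}). Both $k$ and $q$ grow, so both diagonal entries of $J[\beta]$ decrease, and $A$ becomes negative. Then $\mathcal E$ has two nondegenerate local minima, at $d_1\approx\pm\sqrt{-A/2B}$. They persist under small changes of $M$ and $N$, which proves Result 3.

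\subsubsection{The ground state}

\noindent\textbf{Result 4.} \emph{For $G\ge9$, $M=1/(10G^2)$ and $N=9/10$, the minimum of $H$ at fixed norms is attained, and every minimizer is a broken Sm-Sm mode.}

\medskip
We extend $K_M$ by zero to vanishing densities, so that $H\ge\mathcal E$ always. From $\tau\ge k-1/4$ we get $K_M\ge2\rho_1^2/M-\rho_1/2$, where $\rho_1$ is the mean of the two densities. Consequently,
\[
\mathcal E\ge2\left[(M^{-1}-1)\rho_1^2+(N^{-1}-1)\rho_2^2-2G\rho_1\rho_2\right]-\tfrac12(\rho_1+\rho_2).
\]
The quadratic form is positive definite, as $(M^{-1}-1)(N^{-1}-1)=(10G^2-1)/9>G^2$. Hence $\mathcal E$ attains its minimum.

The minimum is negative, since $|\psi_j|^2=\epsilon\ll1$ and $\phi_j=0$ give $\mathcal E\approx[1/(2N)-1]\epsilon^2$. Neither component can vanish at both wells at a minimum, since giving it equal densities $\epsilon$ costs $O(\epsilon^2)$ and gains XPM energy of order $\epsilon$. By Eq.~(\ref{HE}), the minimum of $H$ is therefore attained, and the minimizers are Sm-Sm modes.

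Suppose that a minimizer is unbroken. Then $J[\beta]\ge0$, and Eq.~(\ref{sym}) gives $0.9=N<2\tau_2\tau_2'/q$. The function $2\tau\tau'/q$ increases as long as $\sigma>\tau$, and it equals $0.894$ at $q=0.235$. Hence $q>0.235$. Since $q/\tau'(q)$ is increasing, $\rho_2=Nq/(2\tau_2')>0.1455$.

Next, $\tau_1>G\rho_2>1.309>\tau(1.39)$, so $\sinh2k>8.02$. Therefore
\[
\frac{\beta_1}{\rho_1}=\frac{10G^2\tau_1'}{\sinh2k}<1.372\,G^2,\qquad
\frac{\beta_2}{\rho_2}-1<\frac{0.25}{0.1455}-1<0.719 .
\]
The product of these bounds is less than $G^2$, which contradicts $J[\beta]\ge0$.

\subsection{Modes of the AS-AS and S-AS types}

We turn to tightly bound \emph{segregated} modes, in which $u$ occupies the right well and $v$ the left one. Throughout this subsection $G$ and the ratio $k/q\ge1$ are fixed, with $k\ne Gq$ and $q\ne Gk$, while $q\to\infty$. The symbol $\asymp$ means that the ratio of the moduli stays between positive constants.

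\medskip\noindent\textbf{Result 5.} \emph{For all sufficiently large $q$ there is a segregated mode. Its component $u$ has a node if and only if $Gq>k$, and $v$ has a node if and only if $Gk>q$.}

\emph{(a) The mode is spectrally stable if $q<Gk<\sqrt2\,q$, and also if $G=1$.}

\emph{(b) It is exponentially unstable if $Gk<q$.}

\emph{(c) Let $G\neq1$. The mode has an oscillatory instability, with an eigenvalue obeying $0<\mathrm{Im}\,\Omega=O(k^2e^{-4q})$, if $Gk>\sqrt{k^2+q^2}$. The same holds if $\sqrt2\,q<Gk<\sqrt{k^2+q^2}$ and $Gk\ne2q$.}

\medskip
In particular, spectrally stable broken modes exist in the windows
\begin{equation}
\begin{aligned}
\text{AS-AS:}&\quad 1\le k/q<\min(G,\sqrt2/G), &&\text{for }\ 1<G<\sqrt2,\\
\text{S-AS:}&\quad \max(G,1/G)<k/q<\sqrt2/G, &&\text{for }\ 0<G<2^{1/4}.
\end{aligned}
\label{windows}
\end{equation}
For linearly polarized light, $G=2/3$, the window is $9/4<\lambda/\mu<9/2$. For $G>\sqrt2$ the first condition of (c) always holds, so the value $\sqrt2$ is sharp for these modes. The derivation takes four steps.

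\subsubsection{The solutions and their indices}

Equations (\ref{amp}) are the conditions for a critical point of the action $H-\lambda M-\mu N$, which reduces to
\[
S=\mathbf u^TT(k)\mathbf u+\mathbf v^TT(q)\mathbf v-\tfrac12\sum_j\left(u_j^4+v_j^4+2Gu_j^2v_j^2\right).
\]
We first regard $\alpha_i$ and $\beta_i$ as independent. At $\beta_i=0$ there is the critical point $u_R^2=\alpha_1$, $v_L^2=\alpha_2$, $u_L=v_R=0$. In the variables $(u_R,u_L,v_R,v_L)$, half of its Hessian is
\begin{equation}
\mathrm{diag}\left(-2\alpha_1,\ \alpha_1-G\alpha_2,\ \alpha_2-G\alpha_1,\ -2\alpha_2\right).
\label{hess}
\end{equation}
This is nondegenerate, so the critical point continues analytically to small $\beta_i/k$. By symmetry, $u_L$ is odd in $\beta_1$ and $v_R$ is odd in $\beta_2$, while $u_R$, $v_L$ and the critical value $F$ are even in both. Thus $u_R^2=k+O(ke^{-4q})$, $v_L^2=q+O(ke^{-4q})$, and
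\[
\frac{u_L}{u_R}\simeq\frac{ke^{-2k}}{k-Gq},\qquad \frac{v_R}{v_L}\simeq\frac{qe^{-2q}}{q-Gk}.
\]
This gives the stated nodes. By Eqs.~(\ref{split}) and (\ref{hess}), $L_+$ is invertible and $\mathrm{ind}\,L_+=2+\nu$.

To second order in $\beta_i$,
\[
F=\frac{\alpha_1^2+\alpha_2^2}2+\frac{\alpha_1\beta_1^2}{G\alpha_2-\alpha_1}+\frac{\alpha_2\beta_2^2}{G\alpha_1-\alpha_2}.
\]
Inserting Eq.~(\ref{T}), we find
\begin{equation}
F=\frac{k^2+q^2}2+e^{-4q}Z(k,q)+e^{-4k}Z(q,k)+O(k^2e^{-8q}),\qquad Z(k,q)=\frac{Gkq^2}{Gk-q}.
\label{F}
\end{equation}
By analyticity, the same error bound holds for the first and second derivatives.

The norms are $M=F_k/k$ and $N=F_q/q$. Hence the matrix $D=\partial(M,N)/\partial(|\lambda|,|\mu|)$ is congruent to
\[
\begin{pmatrix}F_{kk}-F_k/k&F_{kq}\\F_{kq}&F_{qq}-F_q/q\end{pmatrix}.
\]
The first term of Eq.~(\ref{F}) drops out of this matrix. Up to factors $1+O(1/k)$ in the entries, the second term contributes $e^{-4q}$ times a matrix with
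\[
\det\begin{pmatrix}Z_{kk}-Z_k/k&-4Z_k\\-4Z_k&16Z\end{pmatrix}=\frac{16G^2q^5(3Gk-2q)}{(Gk-q)^4}.
\]
If $Gk>q$, then $Z>0$ and this contribution is positive definite. The third term is negligible for $k>q$, and for $k=q$ it is positive definite by symmetry. So $D>0$ whenever $Gk>q$. If $Gk<q$, then $Z<0$ and $D_{22}<0$.

Differentiation of the stationary equations gives $L_+\partial_{|\lambda|}(u,v)=-(u,0)$ and $L_+\partial_{|\mu|}(u,v)=-(0,v)$. On the span of these two derivatives the form $L_+$ has the matrix $-D/2$, and $\mathcal X$ is the $L_+$-orthogonal complement of that span. Therefore
\begin{equation}
Gk>q:\qquad L_+\text{ is nondegenerate on }\mathcal X,\qquad \mathrm{ind}(L_+|_{\mathcal X})=\nu .
\label{index}
\end{equation}

If $Gk<q$, then $\nu=0$ and $L_+$ is positive on $\partial_{|\mu|}(u,v)$. Were $L_+\ge0$ on $\mathcal X$, it would be nonnegative on a subspace of codimension one, contrary to $\mathrm{ind}\,L_+=2$. Criterion (ii) now proves part (b).

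Physically, each soliton alone would be prone to collapse or decay. The condition $Z>0$ says that the $u$-soliton, which forces a node on $v$, repels it, and this repulsion fixes the widths of both.

\subsubsection{The negative-energy eigenvalues}

Let $Gk>q$. By criterion (i) and Eq.~(\ref{index}), stability follows if we find $\nu$ independent negative-energy eigenvectors with $\Omega>0$. Their partners $(m,p)$ at $-\Omega$ supply the other $\nu$.

For $G=1$ we have $k>q$ and $\nu=1$, and the rotation symmetry provides the exact solution
\begin{equation}
p=(v,0),\qquad m=(0,-u),\qquad \Omega=(k^2-q^2)/2,\qquad E=\Omega(N-M).
\label{manakov}
\end{equation}
Equation (\ref{F}) gives $M-1=O(e^{-4q})$ and $N-1\simeq-4Ze^{-4q}/q$, where $Z/q\asymp k$. So $N<M$ and $E<0$, which proves (a) for $G=1$.

Now let $G\ne1$, and put $k_{p,m}=\sqrt{k^2\mp2\Omega}$ and $q_{p,m}=\sqrt{q^2\mp2\Omega}$. Equation (\ref{lin}) reduces to eight equations for the values at the wells,
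\begin{equation}
\begin{gathered}
{}[T(k_p)-V]\mathbf p_1=[T(k_m)-V]\mathbf m_1=\mathbf s_1,\qquad
[T(q_p)-W]\mathbf p_2=[T(q_m)-W]\mathbf m_2=\mathbf s_2,\\
s_{1j}=u_j^2(p_1+m_1)_j+Gu_jv_j(p_2+m_2)_j,\qquad
s_{2j}=v_j^2(p_2+m_2)_j+Gu_jv_j(p_1+m_1)_j .
\end{gathered}
\label{eight}
\end{equation}
For real $\Omega>0$, the channel $p_2$ is \emph{open}, that is, it can radiate, if $\Omega>q^2/2$. The channel $p_1$ is open if $\Omega>k^2/2$.

When both are closed, system (\ref{eight}) splits into blocks, up to exponentially small terms. The block of $(p_{1R},m_{1R})$ has
\begin{equation}
\det\begin{pmatrix}k_p-2k&-k\\-k&k_m-2k\end{pmatrix}=\tfrac12(k_p+k_m-2k)^2\ne0,
\label{block}
\end{equation}
and the block of $(p_{2L},m_{2L})$ is similar. The amplitudes $p_{2R}$, $m_{2R}$, $p_{1L}$ and $m_{1L}$ have the scalar coefficients $q_p-Gk$, $q_m-Gk$, $k_p-Gq$ and $k_m-Gq$, respectively.

The coefficient of $m_{2R}$ vanishes at
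\[
\Delta=(G^2k^2-q^2)/2 .
\]
At $\Omega=\Delta$ we have $q_p\ne Gk$, and $k_p\ne Gq$ because $G\ne1$. The equality $k_m=Gq$ holds only if $k=q$. We call $m_{2R}$ \emph{resonant}, together with $m_{1L}$ if $k=q$. All couplings between resonant and nonresonant amplitudes are $O(ke^{-2q})$.

The nonresonant equations remain uniformly solvable when a channel is open. In that case $k_p=-i\sqrt{2\Omega-k^2}$ (and likewise for $q_p$), which has a positive real part for $\mathrm{Im}\,\Omega>0$. We multiply the two equations of the open channel by $T^{-1}$, which removes the poles of $T$. The determinant for $(p_{1R},p_{1L},m_{1R})$ is then proportional to
\[
(k_m-2k)\left[(k_p-Y)(k_p-Gq)-YGq\,z^2\right],\qquad Y=2k+\frac{k^2}{k_m-2k},\quad z=e^{-2k_p}.
\]
At $\Omega=\Delta$, $k_p$ is imaginary and $Y$ is real, so this expression has no zeros for $|z|\le1$. The same is true in the limit $k_m=2k$, where it equals $-k^2(k_p-Gq+Gqz^2)$. The system for $(p_{2L},p_{2R},m_{2L})$ is treated in the same way.

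Thus, in cases (a) and (c), the nonresonant amplitudes can be eliminated in a disk $|\Omega-\Delta|\le\delta k$, with a small fixed $\delta$. (In this disk $|z|\le1+O(\delta)$.) They are $O(e^{-2q})$ relative to the resonant vector $\zeta$. What remains is $\mathcal S(\Omega)\zeta=0$, with an analytic matrix of size one or two:
\begin{equation}
\mathcal S=(q_m-Gk)I+O(ke^{-4q}),\qquad \mathcal S'=\frac{I+o(1)}{Gk}.
\label{S}
\end{equation}
The second relation holds in the disk of half the radius, by Cauchy's estimate.

\subsubsection{The stable window}

If $Gk<\sqrt2\,q$, then $\Delta<q^2/2$ and both channels are closed. For real $\Omega$ the matrix $\mathcal S$ is real and symmetric, and by Eq.~(\ref{S}) each of its eigenvalues crosses zero. The resulting eigenvectors are dominated by $m$, so they have $E<0$ by Eq.~(\ref{krein}).

This supplies one eigenvector if $k>q$, and two if $k=q$. If $\nu=2$ and $k>q$, the second one is obtained in the same way near $\Omega=(G^2q^2-k^2)/2$. That point lies between $0$ and $\Delta$, and only $m_{1L}$ is resonant there. In every case we have $\nu$ eigenvectors, which completes the proof of (a).

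\subsubsection{The radiative instability}

In case (c), Rouch\'e's theorem gives a zero $\Omega_*=\Delta+O(k^2e^{-4q})$ of $\det\mathcal S$. Let $\zeta$ be a null vector. For real $\Omega$, the only imaginary part in Eqs.~(\ref{eight}) is that of the open channels, $\mathrm{Im}\,T(k_p)=-\frac12|k_p|I$ and likewise for $q_p$. Hence $\mathrm{Im}\,\zeta^\dagger\mathcal S\zeta=-\Gamma$, where the flux $\Gamma\ge0$ is the sum of $\frac12|k_p||\mathbf p_1|^2$ and $\frac12|q_p||\mathbf p_2|^2$ over the open channels. Expanding $\zeta^\dagger\mathcal S(\Omega_*)\zeta=0$ about $\mathrm{Re}\,\Omega_*$, we get
\[
\mathrm{Im}\,\Omega_*=[1+o(1)]\,Gk\,\Gamma(\mathrm{Re}\,\Omega_*)/|\zeta|^2\ \ge0 .
\]

It remains to rule out a real $\Omega_*$. In that event $\mathbf p_i=0$ in each open channel, hence $T^{-1}\mathbf s_i=0$. As $|z|=1$, this implies
\begin{equation}
|s_{iR}|=|s_{iL}| .
\label{balance}
\end{equation}
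We normalize the larger resonant amplitude to $1$. By symmetry, we may take it to be $m_{2R}$.

Suppose first that $Gk>\sqrt{k^2+q^2}$, so that both channels are open. Then $s_{1L}=O(ke^{-4q})$, and Eq.~(\ref{balance}) gives the same bound for $s_{1R}$. Since $k_m>k$, the equation for $m_{1R}$ yields $m_{1R}=o(e^{-2q})$. But then $s_{1R}\simeq Gu_Rv_R\asymp ke^{-2q}$, a contradiction.

Suppose next that only $p_2$ is open, so that $k>q$. Solving block (\ref{block}) gives $(p_1+m_1)_R\simeq2Gu_Rv_R/(k_p+k_m-2k)$, and therefore
\[
s_{2R}\simeq v_R^2\left(1-\frac{2G^2k}{2k-k_p-k_m}\right).
\]
At $\Omega=\Delta$ we have $k_m>k$ and $k_p\ge k_p^2/k>k(1-G^2)$, so $0<2k-k_p-k_m<G^2k$. The bracket is thus below $-1$, and $s_{2R}\asymp ke^{-4q}$.

On the other hand, $s_{2L}=v_L^2m_{2L}+o(ke^{-4q})$, and the equation for $m_{2L}$ reads
\[
[Gk-2q+o(k)]\,m_{2L}=\beta(q_m)+o(ke^{-4q}),\qquad \beta(q_m)\asymp ke^{-2Gk}.
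\]
Hence $|s_{2L}/s_{2R}|$ tends to infinity if $Gk<2q$, and to zero if $Gk>2q$. Both contradict Eq.~(\ref{balance}). So $\mathrm{Im}\,\Omega_*>0$, which proves (c).

\section{The regular model ($a>0$)}

The stable broken modes do not depend on the idealization $a=0$.

\medskip\noindent\textbf{Result 6.} \emph{Each mode of Result 3 or Result 5(a) continues to all sufficiently small $a>0$, with the same norms, the same type and the same kind of stability.}

\medskip
Let $g_a$ be function (\ref{g}). Functions in $H^1$ are H\"older continuous with exponent $1/2$, so
\[
\left|\int(g_a-g_0)f\,dx\right|\le\mathrm{const}\cdot\sqrt a\,\|f\|_{H^1}.
\]
Since $H^1$ is closed under products, the stationary equations and their linearizations converge in norm as maps from $H^1$ to $H^{-1}$, uniformly on bounded sets.

For the modes in question, $L_+$ is nondegenerate on $\mathcal X$. The implicit function theorem, with the chemical potentials included among the unknowns, therefore continues each mode at fixed $(M,N)$. The index of $L_+|_{\mathcal X}$ does not change. Each block of $L_-$ keeps its simple zero eigenvalue, hence it also keeps its index, and the numbers of nodes are preserved.

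The modes of Result 3 thus remain nondegenerate local minima of $H$ at fixed norms, up to the phases, and are orbitally stable \cite{GSS}.

In Result 5(a) with $G\ne1$, the negative-energy eigenvalues are isolated points of the spectrum in the gap $|\Omega|<q^2/2$. Their spectral subspaces vary continuously, so $E$ stays negative definite on them and the eigenvalues stay real. For $G=1$, solution (\ref{manakov}) is exact for every $a$, and it still has $E<0$. In both cases criterion (i) applies.

\section{Conclusions}

All broken modes of the binary system with two nonlinear $\delta$-functions follow from the single algebraic equation (\ref{sextic}), and broken AS-AS modes exist precisely when $G>1$. Contrary to the single-component case, the system supports stable SSB, and does so in all three families. Strong XPM makes the Sm-Sm bifurcation supercritical and can break the symmetry of the ground state. Weaker XPM lets two solitons in opposite wells, each unstable on its own, stabilize one another in the windows (\ref{windows}).

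For $G=2$, the value used in Ref.~\cite{AMS}, the stability domain of the unbroken Sm-Sm modes is given by Eq.~(\ref{domain}). The tightly bound segregated modes are then unstable, through an eigenvalue with an exponentially small growth rate.

Several questions are not settled here. The bounds $G\ge5$ and $G\ge9$ are sufficient ones, and we have not determined the stability of all broken Sm-Sm modes for $G<5$, including $G=2$. Result 5 concerns segregated modes with sufficiently large $|\lambda|$ and $|\mu|$, and says nothing about the other modes with nodes. Its stability statement is spectral: these modes carry negative-energy internal oscillations, which may cause a slow nonlinear instability of the kind described in Ref.~\cite{KPS}. Finally, Result 6 covers narrow wells only.

\begin{thebibliography}{99}

\bibitem{Azbel} B. A. Malomed and M. Ya. Azbel, Phys. Rev. B \textbf{47}, 10402 (1993).

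\bibitem{Dror} N. Dror and B. A. Malomed, Phys. Rev. A \textbf{83}, 033828 (2011); arXiv:1103.1557.

\bibitem{Dong} T. Mayteevarunyoo, B. A. Malomed, and G. Dong, Phys. Rev. A \textbf{78}, 053601 (2008); arXiv:0810.0859.

\bibitem{Zegadlo} K. B. Zegadlo, N. V. Hung, A. Ramaniuk, M. Trippenbach, and B. A. Malomed, \emph{Symmetry breakings in dual-core systems with double-spot localization of nonlinearity}, arXiv:1805.05245.

\bibitem{Wang} C. Wang, P. G. Kevrekidis, N. Whitaker, and B. A. Malomed, Physica D \textbf{237}, 2922 (2008); arXiv:0805.0023.

\bibitem{XPM} O. V. Borovkova, B. A. Malomed, and Y. V. Kartashov, \emph{Two-dimensional vector solitons stabilized by a linear or nonlinear lattice acting in one component}, arXiv:1011.6296.

\bibitem{AMS} A. Acus, B. A. Malomed, and Y. Shnir, \emph{Spontaneous symmetry breaking of binary fields in a nonlinear double-well structure}, arXiv:1202.3328.

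\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. \textbf{94}, 308 (1990).

\bibitem{PK} D. E. Pelinovsky and Yu. S. Kivshar, Phys. Rev. E \textbf{62}, 8668 (2000); arXiv:nlin/0006036.

\bibitem{KKS} T. Kapitula, P. G. Kevrekidis, and B. Sandstede, Physica D \textbf{195}, 263 (2004).

\bibitem{PY} D. E. Pelinovsky and J. Yang, Stud. Appl. Math. \textbf{115}, 109 (2005); arXiv:nlin/0506034.

\bibitem{AT} R. Adami and A. Teta, J. Funct. Anal. \textbf{180}, 148 (2001).

\bibitem{KPS} P. G. Kevrekidis, D. E. Pelinovsky, and A. Saxena, Phys. Rev. Lett. \textbf{114}, 214101 (2015).

\end{thebibliography}

\end{document}
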